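\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\title[Smooth and proper algebras]%
  {The smooth and proper algebras derived equivalent to hereditary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


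\begin{document}

\begin{abstract}
The Serre functor of a gentle algebra detects whether the algebra is derived equivalent to a hereditary one. We give a criterion of this kind for all smooth and proper differential graded algebras. The connected algebras satisfying it are those derived equivalent to acyclic quivers or to orbifold curves.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of arbitrary characteristic. Smooth and proper differential graded (shortly, dg) algebras provide a common setting for finite dimensional algebras of finite global dimension and for smooth projective varieties. The basic examples of homological dimension one come from acyclic quivers and from curves, possibly with orbifold points. Homological dimension is not a derived invariant, so one needs another way to recognize these examples up to derived equivalence.

For gentle algebras the invariant of Avella-Alaminos and Geiss~\cite{AAG} does this. It records the action of the Serre functor on finitely many orbits of objects. Bobi\'nski and Buan~\cite{BB} characterized in these terms the algebras derived equivalent to cluster tilted algebras of types $\bbA$ and $\tilde{\bbA}$, starting from the hereditary case. There are also criteria which hold in much greater generality, but they involve all indecomposable complexes. Happel and Zacharia~\cite{HZ} require a bound on their lengths, while Chen and Ringel~\cite{CR} require that there is no path from the shift of an indecomposable object back to the object.

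The purpose of this paper is to prove a general criterion which involves only the orbit of a generator. Let $\tau$ be the Auslander--Reiten translation. We show that the perfect derived category of a smooth and proper dg algebra is hereditary if and only if, for each $N$, it has a generator $G$ such that
\[
\Hom (G, \tau^{-n} G [j]) = 0 \qquad \text{for $0 \leq n \leq N$ and $j \geq 2$}.
\]
The generator may depend on $N$. Neither a t-structure, nor a stability condition, nor an embedding into the derived category of a variety is assumed. For a finite dimensional algebra we obtain a system of inequalities indexed by the cycles of indecomposable projective modules. We also characterize elliptic curves and quasi-tilted algebras.

The closest earlier results concern the global dimension of a stability condition, introduced by Ikeda and Qiu~\cite{IQ}. Kikuta, Ouchi and Takahashi~\cite{KOT} compared it with the Serre dimension and showed that values below one lead to Dynkin quivers. For the question whether its infimum is attained see~\cite{WZ}. In our situation there is no central charge, and the t-structures have to be constructed first.

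The proof has two steps. From the vanishing condition we produce $N$ nested bounded t-structures between a t-structure and its shift. Next we bound the number of Harder--Narasimhan factors of an indecomposable object independently of $N$, by combining Mukai's lemma~\cite{M} with the finiteness of the rank of the Euler form. For large $N$ this excludes any given path from $X [1]$ to $X$.

It is natural to expect that the weaker assumption that the upper Serre dimension of Elagin and Lunts~\cite{EL} is at most one already implies heredity. We do not prove this. Our construction of t-structures uses the vanishing in all degrees $j \geq 2$, and an asymptotic bound does not suffice for it.

Sections~\ref{section_smooth} and~\ref{section_hereditary} contain the facts we need about dg algebras and hereditary categories, and Section~\ref{section_slicings} introduces thin slicings. The main results are stated in Section~\ref{section_main} and proved in the remaining three sections.

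For derived categories of algebras see~\cite{H}, and for dg algebras see~\cite{K}.

\section{Smooth and proper algebras} \label{section_smooth}

By $\bbN$ and $\bbN_+$ we denote the non-negative and the positive integers, and by $D$ the duality $\Hom_k (-, k)$. In a triangulated category we write $\Hom^j (X, Y) := \Hom (X, Y [j])$.

Let $\Lambda$ be a dg algebra, $\mathcal{D} (\Lambda)$ the derived category of right dg $\Lambda$-modules, and $\per \Lambda$ its smallest thick subcategory containing $\Lambda$. An object of $\per \Lambda$ is a generator if it lies in no proper thick subcategory. One calls $\Lambda$ proper if $\bigoplus_j H^j (\Lambda)$ is finite dimensional, and smooth if $\Lambda$ is perfect as a bimodule. A finite dimensional algebra is smooth if and only if its global dimension is finite. We call $\Lambda$ connected if $\per \Lambda$ is non-zero and is not a product of two non-zero triangulated categories.

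The following facts are well known, see~\cite{K, Sh, TV}.

\begin{proposition} \label{prop_basic}
Let $\Lambda$ be smooth and proper.
\begin{enumerate}

\item
A dg module belongs to $\per \Lambda$ if and only if its total cohomology is finite dimensional.

\item
$\per \Lambda$ is a Krull--Schmidt category and $\bigoplus_j \Hom^j (X, Y)$ is finite dimensional for all $X, Y \in \per \Lambda$.

\item
$\per \Lambda$ has a Serre functor, i.e., a triangle autoequivalence $S$ with natural isomorphisms $\Hom (Y, S X) \simeq D \Hom (X, Y)$.

\item
If $G$ is a generator, then $\Gamma := \RHom (G, G)$ is smooth and proper, and there is a triangle equivalence $\mathcal{D} (\Gamma) \to \mathcal{D} (\Lambda)$ sending $\Gamma$ to $G$.

\end{enumerate}
\end{proposition}

From now on $\Lambda$ is a connected smooth and proper dg algebra and $\calT := \per \Lambda$. We put $\tau := S [-1]$, so that
\begin{equation} \label{eq_Serre}
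\Hom^j (Y, X) \simeq D \Hom^{1 - j} (X, \tau Y)
\end{equation}
for all $X, Y \in \calT$ and $j \in \bbZ$. We also put
\[
e (X) := \dim_k \Hom^1 (X, X), \qquad
\chi (X, Y) := \sum_j (-1)^j \dim_k \Hom^j (X, Y).
\]

The next result is due to Tabuada and Van den Bergh~\cite[Section~6]{TVdB} in characteristic zero, and to Tabuada~\cite[Theorem~6.1]{T} in positive characteristic.

\begin{theorem}
The quotient of $K_0 (\calT)$ by the radical of $\chi$ is a free abelian group of finite rank.
\end{theorem}

We denote this rank by $r$. Every matrix $(\chi (X_a, X_b))_{a, b}$ with $X_a \in \calT$ has rank at most $r$. If $\Lambda$ is a finite dimensional algebra, then $r$ is the number of simple modules.

\section{Hereditary categories} \label{section_hereditary}

By a t-structure we mean a pair $(\calU, \calV)$ of full subcategories, closed under isomorphisms, such that $\calU [1] \subset \calU$, $\calV [-1] \subset \calV$, $\Hom (\calU, \calV) = 0$, and each object $X$ occurs in a triangle
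\[
Z \to X \to Y \to Z [1]
\]
with $Z \in \calU$ and $Y \in \calV$. Then $\calV = \calU^\perp$ and $\calU = {}^\perp \calV$. The heart is $\calU \cap \calV [1]$. The t-structure is bounded if for each $X$ we have $X [j] \in \calU$ and $X [-j] \in \calV$ for $j \gg 0$.

We call $\calT$ hereditary if it has a bounded t-structure whose heart $\calH$ satisfies $\Hom^j (\calH, \calH) = 0$ for $j \geq 2$. In this case $\calH$ is a hereditary abelian category, $\calT \simeq D^b (\calH)$, and each indecomposable object lies in a shift of $\calH$, see~\cite{CR}. A finite dimensional algebra with this property is called piecewise hereditary. It is called quasi-tilted if it is the endomorphism algebra of a tilting object in a hereditary abelian category~\cite{HRS}, that is, if $\calH$ can be chosen to contain $\Lambda$.

A path from $X_0$ to $X_m$ is a sequence $(X_0, \ldots, X_m)$ of indecomposable objects such that, for each $1 \leq i \leq m$, either $\Hom (X_{i - 1}, X_i) \neq 0$ or $X_i = X_{i - 1} [1]$. We use the following result of Chen and Ringel~\cite{CR}.

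\begin{theorem} \label{theorem_CR}
The category $\calT$ is hereditary if and only if there is no indecomposable object $X$ with a path from $X [1]$ to $X$.
\end{theorem}

By an orbifold curve we mean a smooth connected projective curve together with a sheaf of hereditary orders on it. Its derived category is the bounded derived category of coherent modules over this sheaf. Ordinary curves and weighted projective lines are examples.

\begin{theorem} \label{theorem_vR}
If $\calT$ is hereditary, then it is equivalent to the bounded derived category of a finite acyclic quiver or of an orbifold curve. If in addition $S \simeq [1]$, then it is equivalent to the bounded derived category of an elliptic curve.
\end{theorem}

\begin{proof}
Van Roosmalen~\cite{vR2} proved that a connected Ext-finite hereditary abelian category with Serre duality, whose numerical Grothendieck group is free of finite rank, is derived equivalent to a finite acyclic quiver, to an orbifold curve, or to a tube. Here a tube is the category of nilpotent representations of an oriented cycle. If $S \simeq [1]$, then by~\cite{vR1} only elliptic curves and the tube of rank one occur.

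It remains to exclude tubes. Since $\Lambda$ is smooth, every object of $\calT$ is obtained from direct sums of shifts of $\Lambda$ by taking direct summands and a uniformly bounded number of cones. In the derived category of a tube this would bound the Loewy lengths of all cohomology objects, which is impossible.
\end{proof}

\begin{lemma} \label{lemma_necessary}
Let $\calT$ be hereditary with a heart $\calH$ as above. If $X, Y \in \calH$, then $\Hom^j (X, \tau^{-n} Y) = 0$ for all $n \in \bbN$ and $j \geq 2$.
\end{lemma}

\begin{proof}
If $Z \in \calH$ is indecomposable, then so is $\tau^{-1} Z$, and~\eqref{eq_Serre} gives $\Hom^1 (\tau^{-1} Z, Z) \neq 0$. Hence $\tau^{-1} Z$ lies in $\calH$ or in $\calH [1]$. By induction each indecomposable summand of $\tau^{-n} Y$ lies in $\calH [i]$ for some $i \geq 0$, and the claim follows.
\end{proof}

\section{Thin slicings} \label{section_slicings}

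We need a discrete form of the slicings of Bridgeland~\cite{Br}. Let $N \in \bbN_+$. By an $N$-slicing of $\calT$ we mean a sequence $(\calU_a, \calV_a)$, $a \in \bbZ$, of bounded t-structures such that
\[
\calU_{a + 1} \subset \calU_a \qquad \text{and} \qquad \calU_{a + N} = \calU_a [1]
\]
for each $a$. We put $\calP_a := \calU_a \cap \calV_{a + 1}$.

Truncating an object $X$ with respect to all these t-structures, we get a finite filtration of $X$ with factors $X_a \in \calP_a$. The factors with larger indices come first, that is, as subobjects. Let
\[
\supp X := \{ a \in \bbZ \mid X_a \neq 0 \}.
\]
Then $\supp X [1] = N + \supp X$. Since $\Hom (\calP_a, \calP_b) = 0$ for $a > b$, we have
\begin{equation} \label{eq_order}
\Hom (X, Y) \neq 0 \implies \min \supp X \leq \max \supp Y.
\end{equation}

We call an $N$-slicing thin if $\tau \calV_a \subset \calV_{a + 1}$ for each $a$. By~\eqref{eq_Serre} this implies
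\begin{equation} \label{eq_thin}
\Hom^j (\calV_a, \calU_{a + 1}) = 0 \qquad \text{for all $a \in \bbZ$ and $j \geq 1$}.
\end{equation}

\begin{lemma} \label{lemma_thin}
The following hold for a thin $N$-slicing.
\begin{enumerate}

\item
If $\Hom^j (\calP_a, \calP_b) \neq 0$, then $a \leq b + j N \leq a + N + 1$. In particular, if also $|a - b| \leq N - 2$, then $j \in \{ 0, 1 \}$.

\item
If $X$ is indecomposable, then $\supp X$ is an interval in $\bbZ$.

\end{enumerate}
\end{lemma}

\begin{proof}
(1)~We have $\calP_b [j] = \calP_{b + j N}$, which gives the first inequality. The second follows from~\eqref{eq_thin}, because $\calP_a \subset \calV_{a + 1}$ and $\calU_{a + 2} [1] = \calU_{a + N + 2}$.

(2)~If $X_a = 0$, then there is a triangle $Z \to X \to Y \to Z [1]$ with $Z \in \calU_{a + 1}$ and $Y \in \calV_a$. It splits by~\eqref{eq_thin}, so $Z = 0$ or $Y = 0$.
\end{proof}

\section{Orbits of generators and the main results} \label{section_main}

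Bounded t-structures on $\calT$ are known to exist if $\Lambda$ has no cohomology in positive degrees, and also if it has none in negative degrees and $H^0 (\Lambda)$ is semisimple, see~\cite{KN}. Our starting point is the following elementary observation.

\begin{maintheorem} \label{main_A}
If $H^j (\Lambda) = 0$ for all $j \geq 2$, then $\calT$ has a bounded t-structure.
\end{maintheorem}

For $N \in \bbN \cup \{ \infty \}$ we call an object $G$ of $\calT$ $N$-narrow if
\[
\Hom^j (G, \tau^{-n} G) = 0 \qquad \text{for all $j \geq 2$ and all $n \in \bbN$ with $n \leq N$}.
\]
Thus $\Lambda$ is $\infty$-narrow if and only if its derived preprojective algebra, i.e., its $2$-Calabi--Yau completion~\cite{K2}, has no cohomology in degrees $\geq 2$. The central result of the paper is the following.

\begin{maintheorem} \label{main_B}
The following conditions are equivalent for a connected smooth and proper dg algebra $\Lambda$.
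\begin{enumerate}

\item
$\calT$ is equivalent to the bounded derived category of a finite acyclic quiver or of an orbifold curve.

\item
$\calT$ is hereditary.

\item
$\calT$ has an $\infty$-narrow generator.

\item
$\calT$ has an $N$-narrow generator for each $N \in \bbN_+$.

\item
$\calT$ has a thin $N$-slicing for infinitely many $N \in \bbN_+$.

\end{enumerate}
\end{maintheorem}

Proposition~\ref{prop_gap} below gives an explicit bound on $N$ when $\calT$ is not hereditary.

Heredity can in fact be tested on any given generator. For $X, Y \in \calT$ put
\[
d (X, Y) := \sup \{ j \in \bbZ \mid \text{$\Hom^j (X, \tau^{-n} Y) \neq 0$ for some $n \in \bbN$} \},
\]
which is an element of $\bbZ \cup \{ \pm \infty \}$.

\begin{maincorollary} \label{main_C}
Let $G_1$, \ldots, $G_s$ be indecomposable objects whose direct sum is a generator of $\calT$. Then $\calT$ is hereditary if and only if
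\[
d (G_{i_1}, G_{i_2}) + \cdots + d (G_{i_{m - 1}}, G_{i_m}) + d (G_{i_m}, G_{i_1}) \leq m
\]
for all $m \in \bbN_+$ and all pairwise different $i_1$, \ldots, $i_m$ for which no term equals $- \infty$.
\end{maincorollary}

Applied to the indecomposable projective modules, this characterizes the piecewise hereditary algebras among all connected algebras of finite global dimension. There are two further consequences.

\begin{maincorollary} \label{main_D}
The category $\calT$ is equivalent to the bounded derived category of an elliptic curve if and only if $S \simeq [1]$ and $\calT$ has a generator $G$ with $\Hom^j (G, G) = 0$ for all $j < 0$.
\end{maincorollary}

\begin{maintheorem} \label{main_E}
Let $\Lambda$ be a connected finite dimensional algebra of finite global dimension. Then $\Lambda$ is quasi-tilted if and only if it is $\infty$-narrow. This is the case if $\tau^{-n} \Lambda$ is a module for all $n \gg 0$, and also if $\tau^n \Lambda$ is a module for all $n \gg 0$.
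\end{maintheorem}

The last two conditions are of the kind considered by Minamoto~\cite{Mi} in his study of ample two-sided tilting complexes.

\section{Proof of Theorem~\ref{main_A}} \label{section_A}

Theorem~\ref{main_A} is the case $\calS = \{ \Lambda \}$ of the following proposition.

\begin{proposition} \label{prop_tstructure}
Let $\calS$ be a set of objects of $\calT$ containing a generator $G$, and assume that $\Hom^j (G, X) = 0$ for all $X \in \calS$ and $j \geq 2$. Put
\[
\calV := \{ Y \in \calT \mid \text{$\Hom^j (X, Y) = 0$ for all $X \in \calS$ and $j \leq 0$} \}
\]
and $\calU := {}^\perp \calV$. Then the following hold.
\begin{enumerate}

\item
$(\calU, \calV)$ is a t-structure on $\calT$.

\item
If $M \in \calT$ and $\Hom^j (G, M) = 0$ for all $j \geq 1$, then $M \in \calU$.

\item
If $\calS$ is finite, then $(\calU, \calV)$ is bounded.

\end{enumerate}
\end{proposition}

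\begin{proof}
By Proposition~\ref{prop_basic}(4) we may assume that $G = \Lambda$, so that $\Hom^j (G, -) = H^j$. Let $U$ be the smallest full subcategory of $\mathcal{D} (\Lambda)$ which contains $\calS$ and is closed under $[1]$, extensions and coproducts. Let $V$ consist of the $Y \in \mathcal{D} (\Lambda)$ with $\Hom^j (X, Y) = 0$ for all $X \in \calS$ and $j \leq 0$. Since the objects of $\calS$ are compact, $(U, V)$ is a t-structure on $\mathcal{D} (\Lambda)$ by~\cite[Theorem~A.1]{AJS}.

(1)~Let $X \in \calT$ and take a triangle $Z \to X \to Y \to Z [1]$ with $Z \in U$ and $Y \in V$. The dg modules without cohomology in degrees $\geq 2$ form a subcategory which contains $\calS$ and is closed under $[1]$, extensions and coproducts. Hence $H^j (Z) = 0$ for $j \geq 2$. Moreover, $H^j (Y) = 0$ for $j \leq 0$, since $\Lambda \in \calS$.

Consequently, all connecting maps $H^j (Y) \to H^{j + 1} (Z)$ vanish. Thus $Y$ and $Z$ have finite dimensional total cohomology, and they belong to $\calT$ by Proposition~\ref{prop_basic}(1). This shows that $(U \cap \calT, \calV)$ is a t-structure on $\calT$. In particular, $\calU = U \cap \calT$.

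(2)~We construct dg modules $M_n$, $n \in \bbN$, without cohomology in positive degrees, starting from $M_0 := M$. Given $M_n$, put
\[
F_n := \bigoplus_{j \leq 0} H^j (M_n) \otimes_k \Lambda [-j],
\]
choose a map $F_n \to M_n$ which is surjective on cohomology, and let $M_{n + 1}$ be its cone. Then $F_n \in U$, and $H^j (M_{n + 1})$ embeds into $H^{j + 1} (F_n)$, which is zero for $j \geq 1$.

The maps $M_n \to M_{n + 1}$ vanish on cohomology, so the homotopy colimit of the $M_n$ is zero. Let $f : M \to Y$ with $Y \in V$. Since $\Hom (F_n, Y) = 0$, the map $f$ extends successively to all $M_n$. Hence it factors through the homotopy colimit, and $f = 0$. We conclude that $M \in U$.

(3)~Let $X \in \calT$. By Proposition~\ref{prop_basic}(2) and part~(2) we have $X [j] \in \calU$ for $j \gg 0$. Since $\calS$ is finite, we also have $X [-j] \in \calV$ for $j \gg 0$.
\end{proof}

\section{Proof of Theorem~\ref{main_B}} \label{section_B}

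We first turn narrow generators into slicings.

\begin{proposition} \label{prop_slicing}
Let $N \in \bbN_+$. If $\calT$ has an $N$-narrow generator $G$, then it has a thin $N$-slicing.
\end{proposition}

\begin{proof}
For $0 \leq m \leq N - 1$ let $(\calU_{-m}, \calV_{-m})$ be the bounded t-structure which Proposition~\ref{prop_tstructure} associates with the set
\[
\{ G, \tau^{-1} G, \ldots, \tau^{-m} G \}.
\]
We extend this definition to all indices by $\calU_{a + N} := \calU_a [1]$ and $\calV_{a + N} := \calV_a [1]$. By periodicity it is enough to show that
\[
\calV_{-m} \subset \calV_{-m + 1} \qquad \text{and} \qquad \tau \calV_{-m} \subset \calV_{-m + 1}
\]
for $1 \leq m \leq N$. Both inclusions follow once we know that
\begin{equation} \label{eq_orth}
\Hom^j (\tau^{-n} G, \calV_{-m}) = 0 \qquad \text{for $0 \leq n \leq m$ and $j \leq 0$}.
\end{equation}

For $m < N$ this is the definition of $\calV_{-m}$. Let $m = N$ and $0 \leq n \leq N$. As $G$ is $N$-narrow, $\Hom^j (G, \tau^{-n} G [1]) = 0$ for $j \geq 1$. Proposition~\ref{prop_tstructure}(2) gives $\tau^{-n} G \in \calU_0 [-1] = \calU_{-N}$, and~\eqref{eq_orth} follows.
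\end{proof}

In the next three statements we fix a thin $N$-slicing. We use the standard spectral sequence of a filtered dg module. If $X$ has a finite filtration with factors $X_a$, where larger indices come first, then $\RHom (X, X)$ has a finite filtration, and the resulting spectral sequence converges to $\Hom^* (X, X)$. Its first page has, in filtration degree $p$ and total degree $j$, the term
\[
E (p, j) := \bigoplus_{b - a = p} \Hom^j (X_a, X_b).
\]
Every differential raises $j$ by one and strictly raises $p$.

The first lemma is a form of Mukai's lemma~\cite{M}.

\begin{lemma} \label{lemma_Mukai}
If $Z \to X \to Y \to Z [1]$ is a triangle with $Z \in \calU_a$ and $Y \in \calV_a$, then $e (Z) + e (Y) \leq e (X)$.
\end{lemma}

\begin{proof}
For this two-step filtration we have
\[
E (0, 1) = \Hom^1 (Z, Z) \oplus \Hom^1 (Y, Y).
\]
The only differential which can hit this term starts at $\Hom (Z, Y) = 0$. The only differential which can leave it ends at $\Hom^2 (Y, Z)$. The latter space vanishes by~\eqref{eq_thin}, because $Z [1] \in \calU_{a + N} \subset \calU_{a + 1}$. Hence $E (0, 1)$ is a subquotient of $\Hom^1 (X, X)$.
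\end{proof}

\begin{lemma} \label{lemma_window}
Let $X \in \calT$ and let $I$ be an interval in $\bbZ$ with $|I| \leq N - 1$. Then
\[
|I \cap \supp X| \leq r + e (X).
\]
\end{lemma}

\begin{proof}
We truncate $X$ at both ends of $I$. This does not change the factors $X_a$ with $a \in I$, and by Lemma~\ref{lemma_Mukai} it does not increase $e (X)$. Thus we may assume that $\supp X \subset I$.

By Lemma~\ref{lemma_thin}(1) we now have $E (p, j) = 0$ unless $j \in \{ 0, 1 \}$, and $E (p, 0) = 0$ for $p < 0$. Consequently, for $p \leq 0$ no differential hits or leaves $E (p, 1)$. This yields
\begin{equation} \label{eq_sum}
\sum_{a \geq b} \dim_k \Hom^1 (X_a, X_b) \leq e (X).
\end{equation}

Let $J$ be the set of the $a \in \supp X$ such that $\Hom^1 (X_a, X_b) = 0$ for all $b \leq a$. By~\eqref{eq_sum} we have $|J| \geq |\supp X| - e (X)$. If $a, b \in J$ and $a > b$, then $\Hom^j (X_a, X_b) = 0$ for every $j$, so $\chi (X_a, X_b) = 0$. Moreover,
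\[
\chi (X_a, X_a) = \dim_k \End (X_a) > 0
\]
for $a \in J$. The matrix $(\chi (X_a, X_b))_{a, b \in J}$ is therefore triangular with non-zero diagonal entries, and $|J| \leq r$.
\end{proof}

\begin{lemma} \label{lemma_width}
If $X$ is indecomposable and $N \geq r + e (X) + 2$, then
\[
\max \supp X - \min \supp X < r + e (X).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_thin}(2) the set $\supp X$ is an interval. If the inequality fails, then $\supp X$ contains an interval with $r + e (X) + 1 \leq N - 1$ elements. This contradicts Lemma~\ref{lemma_window}.
\end{proof}

The bound in Lemma~\ref{lemma_width} depends neither on $N$ nor on the slicing, whereas the shift moves supports by $N$. This leads to the following estimate.

\begin{proposition} \label{prop_gap}
Let $(X_0, \ldots, X_m)$ be a path in $\calT$ with $X_0 = X_m [1]$. If $\calT$ has a thin $N$-slicing, then
\[
N \leq 1 + m r + e (X_1) + \cdots + e (X_m).
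\]
\end{proposition}

\begin{proof}
Suppose that $N$ is larger. Then Lemma~\ref{lemma_width} applies to each of the objects $X_1$, \ldots, $X_m$. Put $a_i := \min \supp X_i$ for $0 \leq i \leq m$. If $\Hom (X_{i - 1}, X_i) \neq 0$, then~\eqref{eq_order} gives
\[
a_{i - 1} \leq \max \supp X_i \leq a_i + r + e (X_i).
\]
If $X_i = X_{i - 1} [1]$, then $a_{i - 1} < a_i$. In both cases $a_{i - 1} - a_i \leq r + e (X_i)$. Summing over $i$ we get
\[
N = a_0 - a_m \leq m r + e (X_1) + \cdots + e (X_m),
\]
a contradiction.
\end{proof}

We can now prove Theorem~\ref{main_B}.

(1)$\iff$(2) The categories listed in~(1) are hereditary. The converse is Theorem~\ref{theorem_vR}.

(2)$\implies$(3) Shift each indecomposable summand of a generator into $\calH$. The resulting generator is $\infty$-narrow by Lemma~\ref{lemma_necessary}.

(3)$\implies$(4) Clear.

(4)$\implies$(5) This is Proposition~\ref{prop_slicing}.

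(5)$\implies$(2) By Proposition~\ref{prop_gap} there is no indecomposable object $X$ with a path from $X [1]$ to $X$. Hence Theorem~\ref{theorem_CR} applies.

\section{Proofs of Corollaries~\ref{main_C}, \ref{main_D} and Theorem~\ref{main_E}} \label{section_C}

\begin{proof}[Proof of Corollary~\ref{main_C}]
Assume that $\calT$ is hereditary and choose integers $c_i$ with $G_i [c_i] \in \calH$. Lemma~\ref{lemma_necessary} gives
\[
d (G_i, G_l) \leq 1 + c_l - c_i
\]
for all $i$ and $l$. Summing along a cycle we obtain the required inequality.

For the converse fix $N \in \bbN_+$ and define $d_N$ in the same way as $d$, but using only $n \leq N$. Then $d_N \leq d$ and $d_N < \infty$. Consider the quiver with vertices $1$, \ldots, $s$ which has an arrow $i \to l$ of weight $d_N (G_i, G_l) - 1$ whenever this number is finite. Every closed walk decomposes into cycles without repeated vertices, so by assumption no closed walk has positive weight.

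Hence the weights of the walks ending at $l$, including the trivial walk, have a maximum $c_l \in \bbN$. These numbers satisfy
\[
d_N (G_i, G_l) \leq 1 + c_l - c_i
\]
for all $i$ and $l$. In other words, the generator $\bigoplus_i G_i [c_i]$ is $N$-narrow. Since $N$ was arbitrary, condition~(4) of Theorem~\ref{main_B} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_D}]
For an elliptic curve $S \simeq [1]$ and there is a generator which is a sheaf. Conversely, let $S \simeq [1]$ and let $G$ be as in the statement. Then $\tau$ is isomorphic to the identity, so~\eqref{eq_Serre} gives
\[
\Hom^j (G, \tau^{-n} G) \simeq D \Hom^{1 - j} (G, G) = 0
\]
for $j \geq 2$. Thus $G$ is $\infty$-narrow, and we conclude by Theorems~\ref{main_B} and~\ref{theorem_vR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_E}]
A quasi-tilted algebra is $\infty$-narrow by Lemma~\ref{lemma_necessary}. For the remaining claims note that~\eqref{eq_Serre} gives
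\begin{equation} \label{eq_dual}
H^j (\tau^n \Lambda) \simeq D H^{1 - j} (\tau^{1 - n} \Lambda) \qquad \text{for all $n, j \in \bbZ$}.
\end{equation}

Let $\Lambda$ be $\infty$-narrow. Apply Proposition~\ref{prop_tstructure} to the set $\{ \tau^{-n} \Lambda \mid n \in \bbN \}$ and let $\calH$ be the heart of the resulting t-structure $(\calU, \calV)$. For $n \in \bbN$ and $j < 0$ we have
\[
\Hom^j (\tau^{-n} \Lambda, \Lambda) \simeq H^j (\tau^n \Lambda) = 0.
\]
Indeed, this is clear for $n = 0$ and follows from~\eqref{eq_dual} for $n \geq 1$. Hence $\Lambda \in \calH$, and the t-structure is bounded because $\Lambda$ is a generator. By definition $\tau \calV \subset \calV$, so $\Hom^1 (\calV, \calU) = 0$ by~\eqref{eq_Serre}. As $\calH [-1] \subset \calV$ and $\calH [j - 2] \subset \calU$ for $j \geq 2$, we get $\Hom^j (\calH, \calH) = 0$ for such $j$. Thus $\Lambda$ is quasi-tilted.

Finally, let $\calT^{\leq i}$ consist of the complexes without cohomology in degrees $> i$. Each object of $\calT^{\leq 0}$ is isomorphic to a bounded complex of projective modules in non-positive degrees. Therefore $\tau^n \Lambda \in \calT^{\leq i}$ implies $\tau^n \calT^{\leq 0} \subset \calT^{\leq i}$.

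Let $E$ be the set of the $n \in \bbZ$ such that $\tau^n \Lambda$ is a module. Using~\eqref{eq_dual} we obtain
\[
\tau^n \calT^{\leq 0} \subset \calT^{\leq 0} \qquad \text{and} \qquad \tau^{1 - n} \calT^{\leq 0} \subset \calT^{\leq 1}
\]
for each $n \in E$. If $E$ contains all $n \gg 0$ or all $n \ll 0$, then every integer has the form $n + (1 - n')$ with $n, n' \in E$. Consequently, $\tau^m \Lambda \in \calT^{\leq 1}$ for each $m \in \bbZ$, and $\Lambda$ is $\infty$-narrow.
\end{proof}

\end{document}
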